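\documentclass{amsart}

\usepackage{amssymb,amsmath,hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\MM}{\mathrm{M}}
\newcommand{\M}{\mathrm{Max}}
\newcommand{\cq}{\mathrm{CQ}}
\newcommand{\dx}{\mathrm{Dix}}
\newcommand{\mg}{\mathrm{Mag}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\lm}{\lambda}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\diag}{diag}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}

\numberwithin{equation}{section}

\begin{document}

\title[Optimal lifts and the centre-quotient property]{Optimal lifts and the centre-quotient property for $C^*$-algebras}
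\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{$C^*$-algebra, centre-quotient property, weak centrality, lifting, Dixmier property}
\subjclass[2020]{Primary 46L05}

\begin{abstract}
The failure of the centre-quotient property at an element $a$ of a $C^*$-algebra $A$ is measured by a number $\delta(a)$, which vanishes exactly on the set $\cq(A)$ of CQ-elements. We prove that every element of every quotient of $A$ has a norm-preserving lift which minimises $\delta$, and we compute the minimum from the modular maximal ideals of $A$. This determines the image of $\cq(A)$ in each quotient. The description of $\cq(A)$ and the lifting criterion for central elements, both due to Archbold and Gogi\'c, are special cases. We deduce that their dichotomy for sums and products in $\cq(A)$ holds for every polynomial without constant term whose abelianisation is not a multiple of a power of one variable, and we find all $A$ for which $\cq(A)$ is closed under powers. We also solve the lifting problem for Dixmier and Magajna elements and identify the norm closures of these two classes, answering a question of Archbold, Gogi\'c and Robert.
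\end{abstract}

\maketitle

\section{Introduction}

For a closed two-sided ideal $I$ of a $C^*$-algebra $A$, the quotient map $q_I:A\to A/I$ sends the centre $Z(A)$ into $Z(A/I)$. When
\begin{equation}\label{eq:cq}
q_I(Z(A))=Z(A/I)
\end{equation}
for every $I$, one says that $A$ has the \emph{centre-quotient property} (\emph{CQ-property}). Vesterstr\o m \cite{Vest} showed that a unital $C^*$-algebra has this property precisely when it is \emph{weakly central}, that is, when its centre separates its maximal ideals.

Archbold and Gogi\'c \cite{AG} extended this to non-unital algebras, constructed the largest weakly central ideal $J_{wc}(A)$, and examined the CQ-property one element at a time. They call $a\in A$ a \emph{CQ-element} if $a\in Z(A)+I$ whenever $a+I$ is central in $A/I$, and write $\cq(A)$ for the set of such elements. We collect their Theorems~4.7, 4.8 and 4.12 in one statement.

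\begin{theorem}[Archbold--Gogi\'c]\label{thm:AG}
Let $A$ be a $C^*$-algebra.
\begin{itemize}
\item[(a)] If $A$ is unital, then $b\in Z(A/I)$ has a central lift if and only if $b$ takes the same value at any two primitive ideals which contain $I$ and have the same intersection with $Z(A)$.
\item[(b)] An element $a$ lies outside $\cq(A)$ if and only if it is a non-zero scalar modulo some modular maximal ideal containing $Z(A)$, or it takes distinct scalar values modulo two modular maximal ideals $M,N$ with $M\cap Z(A)=N\cap Z(A)\neq Z(A)$.
\item[(c)] If $A/J_{wc}(A)$ is abelian, then $\cq(A)=Z(A)+J_{wc}(A)$. If not, then $\cq(A)$ is not closed under sums, nor under products, nor under norm limits.
\end{itemize}
\end{theorem}

In later work, Archbold, Gogi\'c and Robert \cite{AGR} computed the closed linear span of $\cq(A)$ for unital $A$. They also introduced two smaller sets $\dx(A)\subseteq\mg(A)$, which localise the Dixmier property and Magajna's averaging characterisation of weak centrality \cite{Mag}. A fibrewise treatment of weak centrality, with applications to group $C^*$-algebras, has recently been given by Talwar, Vaidyanathan and Wagner \cite{TVW}.

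Parts (a) and (b) of Theorem \ref{thm:AG} answer two extreme cases of a single question: \emph{which elements $b\in A/I$ lift to CQ-elements of $A$?} Part (a) is the case of central $b$, and part (b) is the case $I=\{0\}$. Here we answer the question for all $A$, $I$ and $b$. We show that the following are equivalent:
\begin{itemize}
\item[(i)] $b$ lifts to a CQ-element of $A$.
\item[(ii)] $b$ lifts to a CQ-element of the same norm, which is self-adjoint or positive if $b$ is.
\item[(iii)] Neither obstruction in Theorem \ref{thm:AG} (b) occurs at the modular maximal ideals containing $I$.
\end{itemize}
This is one case of an exact formula. Let $\delta(a)$ be the largest distance from $a$ to $Z(A)+J$, where $J$ ranges over the ideals modulo which $a$ is central. Our main result (Theorem \ref{thm:main}) states that
$$\min\{\delta(a):\ q_I(a)=b\}=R_I(b)\qquad(b\in A/I),$$
where $R_I(b)$ is a supremum of radii of discs enclosing the scalar values of $b$, and that a norm-preserving lift attains the minimum.

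The new difficulty is that a lift of a non-central element may become scalar at primitive ideals which do not contain $I$. Such values cannot in general be removed by small perturbations (Example \ref{ex:Brouwer}), and $A$ need not have enough central elements to cut them off. In Section \ref{S3}, which follows a short preliminary section, we control them by an infinite sequence of compressions. The sequence is arranged to be eventually constant in any representation in which its limit is too large a scalar.

Section \ref{S4} uses the lifting theorem to strengthen Theorem \ref{thm:AG} (c). Sums and products may be replaced by any single non-commutative polynomial without constant term whose abelianisation is not of the form $ct_i^n$ (Theorem \ref{thm:poly}). For powers, the dichotomy was proved in \cite[Corollary~4.16]{AG} for postliminal algebras and AF-algebras, and was shown to fail for a certain non-unital algebra \cite[Example~4.21]{AG}. Theorem \ref{thm:powers} gives a necessary and sufficient condition valid for all $C^*$-algebras. In particular, for every unital $A$, the set $\cq(A)$ is closed under squaring only if $A/J_{wc}(A)$ is abelian.

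Section \ref{S5} concerns $\dx(A)$ and $\mg(A)$. It was asked in \cite[Introduction and Problem~3.10]{AGR} whether their norm closures consist of all elements that can be averaged arbitrarily close to the centre. Theorem \ref{thm:dense} shows that they do. The observation behind its short proof also allows us to determine the images of both sets in every quotient (Theorem \ref{thm:dixlift}).

\section{Preliminaries}\label{S2}

Ideals are closed and two-sided. We write $A^\sharp$ for $A$ if $A$ is unital and for its unitization otherwise, and we extend irreducible representations of $A$ unitally to $A^\sharp$. The supremum of an empty set of non-negative numbers is $0$. For a bounded set $S\subseteq\C$, let $\rad S$ be the radius of the smallest closed disc containing $S$, with $\rad\emptyset=0$.

For an abelian $C^*$-algebra $C$, let $\Delta(C)$ be the compact Hausdorff space of all $*$-homomorphisms $C\to\C$, \emph{including the zero map}. We identify $C$ with the algebra of continuous functions on $\Delta(C)$ which vanish at $0$.

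Let $\M(A)$ be the set of modular maximal ideals of $A$, and $\M^I(A)$ the set of those containing $I$. For $M\in\M(A)$ the algebra $A/M$ is simple and unital, and we identify its centre with $\C$. We write $a(M)$ for the image of $a\in A$ in $A/M$, and likewise $b(M)$ for $b\in A/I$ and $M\in\M^I(A)$. Define $\chi_M\in\Delta(Z(A))$ by $\chi_M(z):=z(M)$. Thus $\chi_M=0$ means that $Z(A)\subseteq M$, and $\chi_M=\chi_N$ means that $M\cap Z(A)=N\cap Z(A)$. As in \cite{AG}, put
\begin{align*}
T_A^1&:=\{M\in\M(A):\ \chi_M=0\},\\
T_A^2&:=\{M\in\M(A):\ \chi_M=\chi_N\neq0\text{ for some }N\in\M(A)\setminus\{M\}\},
\end{align*}
and $T_A:=T_A^1\cup T_A^2$. By \cite[Theorem~3.22]{AG}, $J_{wc}(A)$ is the intersection of the ideals in $T_A$ (it is $A$ if $T_A=\emptyset$). Hence $A/J_{wc}(A)$ is abelian if and only if $A/M=\C$ for all $M\in T_A$.

For $a\in A$, let $I_a$ be the ideal generated by the commutators $ax-xa$ ($x\in A$). It is the smallest ideal modulo which $a$ is central. More generally, $I+I_a$ is the smallest such ideal containing $I$, so it depends only on the coset $a+I$.

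\begin{definition}
For $a\in A$ we set
$$\delta(a):=\dist(a,Z(A)+I_a)\qquad\text{and}\qquad\nu(a):=\|a+I_a\|.$$
\end{definition}

This agrees with the description of $\delta$ in the introduction. Since $Z(A)+I_a$ is closed, $a\in\cq(A)$ if and only if $\delta(a)=0$ (cf.\ \cite[Proposition~4.2]{AG}).

\begin{remark}\label{rem:nu}
(a) An irreducible representation $\pi$ of $A$ annihilates $I_a$ exactly when $\pi(a)$ is a scalar. Therefore
$$\nu(a)=\sup\{|\lm|:\ \pi(a)=\lm1\text{ for some irreducible representation $\pi$ of }A\}.$$

(b) Let $\pi$ be any unital representation of $A^\sharp$ on a non-zero Hilbert space, and suppose that $\pi(a)=\lm1$. Then $\pi(I_a)=\{0\}$, so $|\lm|\leq\nu(a)$. If also $\pi(I)=\{0\}$, then $|\lm|\leq\|a+(I+I_a)\|$.
\end{remark}

The next lemma is classical approximation theory. In the unital case the attainment of the distance goes back to Olech \cite{Ole}; see also Somerset's theorem on the proximinality of the centre \cite{Som}. We give a proof which covers the non-unital case.

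\begin{lemma}\label{lem:abelian}
Let $\theta:D\to C$ be a $*$-homomorphism of abelian $C^*$-algebras and let $c\in C$. For $\chi\in\Delta(D)$ put $E_\chi:=\{\omega(c):\ \omega\in\Delta(C),\ \omega\circ\theta=\chi\}$. Then the distance from $c$ to $\theta(D)$ is attained, and equals
$$R:=\max\Big\{\sup_{\lm\in E_0}|\lm|,\ \sup_{\chi\neq0}\rad E_\chi\Big\}.$$
\end{lemma}

\begin{proof}
For $d\in D$, the set $E_\chi$ lies in the disc with centre $d(\chi)$ and radius $\|c-\theta(d)\|$, and $d(0)=0$. Hence $\|c-\theta(d)\|\geq R$.

Let $\ep>0$. Choose $\mu_\chi\in\C$, with $\mu_0=0$, so that $|\lm-\mu_\chi|\leq R$ for all $\lm\in E_\chi$. By compactness of $\Delta(C)$, the set
$$U_\chi:=\Delta(D)\setminus\{\omega\circ\theta:\ \omega\in\Delta(C),\ |\omega(c)-\mu_\chi|\geq R+\ep\}$$
is an open neighbourhood of $\chi$. Delete the point $0$ from $U_\chi$ whenever $\chi\neq0$, and take a partition of unity $(f_i)$ subordinate to a finite subcover $(U_{\chi_i})$. The function $d:=\sum_i\mu_{\chi_i}f_i$ vanishes at $0$, and $\|c-\theta(d)\|\leq R+\ep$. So the distance is $R$.

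Now choose $d_n\in D$ with $\|c-\theta(d_n)\|^2\leq R^2+4^{-n}$ for $n\geq0$. Define $z_0:=d_0$ and
$$z_{n+1}:=z_n+t_n(d_{n+1}-z_n)\in D,\qquad t_n:=\frac{2^{-n}}{\max\{2^{-n},|d_{n+1}-z_n|\}}\in C(\Delta(D)).$$
Then $\|z_{n+1}-z_n\|\leq2^{-n}$. We show by induction that $\|c-\theta(z_n)\|^2\leq R^2+4^{-n}$. Fix $\omega\in\Delta(C)$, and evaluate $c$ at $\omega$ and all other functions at $\omega\circ\theta$. If $t_n=1$, then $z_{n+1}=d_{n+1}$ and the required bound holds. Otherwise $t_n|d_{n+1}-z_n|^2\geq4^{-n}$, and
\begin{align*}
|c-z_{n+1}|^2&=(1-t_n)\big(|c-z_n|^2-t_n|d_{n+1}-z_n|^2\big)+t_n|c-d_{n+1}|^2\\
&\leq R^2+4^{-n-1}.
\end{align*}
Thus $z:=\lim_nz_n$ satisfies $\|c-\theta(z)\|=R$.
\end{proof}

\section{Lifting to CQ-elements}\label{S3}

Let $I$ be an ideal of $A$ and let $b\in A/I$. We group the scalar values of $b$ by setting, for $\chi\in\Delta(Z(A))$,
$$\Sigma_\chi(b):=\{\lm\in\C:\ b(M)=\lm\text{ for some }M\in\M^I(A)\text{ with }\chi_M=\chi\}.$$
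Ideals $M$ at which $b$ is not scalar make no contribution. Define
$$R_I(b):=\max\Big\{\sup_{\lm\in\Sigma_0(b)}|\lm|,\ \sup_{\chi\neq0}\rad\Sigma_\chi(b)\Big\}.$$

\begin{theorem}\label{thm:main}
Let $I$ be an ideal of an arbitrary $C^*$-algebra $A$ and let $b\in A/I$. Every lift $a\in A$ of $b$ satisfies $\delta(a)\geq R_I(b)$, and there is a lift $a$ such that
$$\delta(a)=R_I(b)\qquad\text{and}\qquad\|a\|=\|b\|.$$
If $b$ is self-adjoint or positive, this lift can be chosen to have the same property.
\end{theorem}

The proof has two parts. The first interprets $R_I(b)$ as a distance.

\begin{lemma}\label{lem:dist}
If $y\in A$ is a lift of $b\in A/I$, then
$$R_I(b)=\min_{z\in Z(A)}\|y-z+(I+I_y)\|.$$
\end{lemma}

\begin{proof}
Put $J:=I+I_y$. We apply Lemma \ref{lem:abelian} to $D:=Z(A)$, $C:=Z(A/J)$, $\theta:=q_J|_{Z(A)}$ and $c:=y+J$.

The set $\M^J(A)$ consists of those $M\in\M^I(A)$ for which $b(M)$ is a scalar. For such an $M$, the map $A/J\to A/M$ restricts to some $\omega_M\in\Delta(C)$, and we have $\omega_M\circ\theta=\chi_M$ and $\omega_M(c)=b(M)$. Every non-zero $\omega\in\Delta(C)$ arises in this way. Indeed, $\omega$ extends to a pure state of $A/J$, whose GNS representation $\pi$ satisfies $\pi(u)=\omega(u)1$ for $u\in C$. Hence $\pi(A/J)$ is unital. The inverse image in $A$ of any of its maximal ideals is an ideal $M\in\M^J(A)$ with $\omega_M=\omega$.

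It follows that $E_\chi=\Sigma_\chi(b)$ for $\chi\neq0$ and $E_0=\Sigma_0(b)\cup\{0\}$. Thus $R=R_I(b)$.
\end{proof}

The second part, which is the main one, changes an element within its coset until its scalar values are no larger than the coset forces them to be.

\begin{proposition}\label{prop:compress}
Let $I$ be an ideal of $A$ and let $w\in A$. There are contractions $c_n\in1+I\subseteq A^\sharp$ such that $c_n^*wc_n$ converges to an element $x\in w+I$ with
$$\nu(x)=\|w+(I+I_w)\|.$$
\end{proposition}

Recall that $I$ has an approximate unit $(e_\alpha)$ of positive contractions with $\|e_\alpha a-ae_\alpha\|\to0$ for all $a\in A$ \cite{AP,Arv}. The idea of improving a lift by successive corrections built from such approximate units is due to Akemann and Pedersen \cite{AP}; see also \cite{LS}. However, $\nu$ is not lower semi-continuous, even on $\MM_2(\C)$, so bounds on $\nu$ need not survive the passage to a limit. Property (c) in the next lemma is designed to deal with this. We write
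$$h(w):=\Big(\frac{w^*w+ww^*}{2}\Big)^{1/2}.$$

\begin{lemma}\label{lem:step}
Let $w\in A$ and $s:=\|w+(I+I_w)\|$. Suppose that $r>0$ and $\nu(w)\leq s+r$. Then there is a positive contraction $g\in1+I$ such that
\begin{itemize}
\item[(a)] $\|gwg-w\|\leq6r$,
\item[(b)] $\nu(gwg)\leq s+r/2$,
\item[(c)] $\pi(g)=1$ for each unital representation $\pi$ of $A^\sharp$ with $\pi(h(w))\geq(s+2r)1$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $h:=h(w)$ and $\gamma:=1-\sqrt{s/(s+r)}$, so that $0<\gamma\leq r/(s+r)\leq1$. Take a continuous non-increasing function $f:[0,\infty)\to[0,\gamma]$ which equals $\gamma$ on $[0,s+r]$ and vanishes on $[s+2r,\infty)$. With $(e_\alpha)$ as above, define
$$F:=f(h)^{1/2}\in A^\sharp\qquad\text{and}\qquad g_\alpha:=1-Fe_\alpha F.$$
Each $g_\alpha$ is a positive contraction in $1+I$ which satisfies (c). Since $w^*w\leq2h^2$ and $ww^*\leq2h^2$, both $\|wF\|^2$ and $\|Fw\|^2$ are at most $2\|h^2f(h)\|\leq2\gamma(s+2r)^2$. Hence
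$$\|g_\alpha wg_\alpha-w\|\leq\|F\|\big(\|Fw\|+\|wF\|\big)\leq2\sqrt2\,\gamma(s+2r)\leq4\sqrt2\,r,$$
and each $g_\alpha$ satisfies (a).

Suppose that no $g_\alpha$ satisfies (b). By Remark \ref{rem:nu} (a), there are irreducible representations $\pi_\alpha$ of $A$ on Hilbert spaces $\mathcal H_\alpha$ and scalars $\lm_\alpha$ such that
$$\pi_\alpha(g_\alpha wg_\alpha)=\lm_\alpha1,\qquad s+r/2<|\lm_\alpha|\leq\|w\|.$$
Let $\mathcal U$ be an ultrafilter on the index set containing all tails, and put $\lm:=\lim_{\mathcal U}\lm_\alpha$. Then $|\lm|>s$. The $\pi_\alpha$ induce a unital $*$-homomorphism $\psi$ from $A^\sharp$ into the norm ultraproduct $\prod_{\mathcal U}\mathrm B(\mathcal H_\alpha)$. The class $e$ of $(\pi_\alpha(e_\alpha))_\alpha$ is a positive contraction which commutes with $\psi(A^\sharp)$ and satisfies $e\psi(v)=\psi(v)$ for $v\in I$.

Choose an irreducible representation $\sigma$ of the non-zero unital $C^*$-algebra generated by $\psi(A^\sharp)$ and $e$, and set $\pi:=\sigma\circ\psi$. As $e$ is central in this algebra, $\sigma(e)=t1$ for some $t\in[0,1]$. If $t<1$, then $\pi(I)=\{0\}$. Writing $W:=\pi(w)$, $H:=\pi(h)$ and $G:=1-tf(H)$, we have
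$$GWG=\lm1.$$
Since $\lm\neq0$, the positive operator $G$ is invertible and $W=\lm G^{-2}$. Consequently $H=h(W)=|\lm|G^{-2}$, which says that
$$k(H)=|\lm|1,\qquad\text{where}\quad k(u):=u(1-tf(u))^2.$$
Because $f$ is non-increasing, $k$ is strictly increasing on the set where it is positive. The spectrum of $H$ is therefore a single point $u$, with $k(u)=|\lm|>s$. So $G$ is a scalar, and $W$ is a scalar of modulus $u$. We now use Remark \ref{rem:nu} (b).

\emph{Case 1.} $t<1$. Then $\pi(I)=\{0\}$, so $u\leq s$ and $k(u)\leq u\leq s$.

\emph{Case 2.} $t=1$. Since $u\leq\nu(w)\leq s+r$, we have $f(u)=\gamma$. Hence $k(u)=us/(s+r)\leq s$.

Both cases contradict $k(u)>s$, so some $g_\alpha$ satisfies (b).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:compress}]
Put $s:=\|w+(I+I_w)\|$. This number is unchanged when $w$ is replaced by any $w'\in w+I$, and in particular $\nu(w')\geq s$ for all such $w'$. Choose $r_0>0$ with $\nu(w)\leq s+r_0$, and put $r_n:=2^{-n}r_0$. Starting from $w_0:=w$, Lemma \ref{lem:step} produces elements $w_{n+1}=g_nw_ng_n\in w+I$ such that
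$$\nu(w_n)\leq s+r_n,\qquad\|w_{n+1}-w_n\|\leq6r_n,$$
and $\pi(g_n)=1$ whenever $\pi(h(w_n))\geq(s+2r_n)1$. We have $w_n=c_n^*wc_n$ with $c_n:=g_0g_1\cdots g_{n-1}$, and $(w_n)$ converges to some $x\in w+I$.

Suppose that $\nu(x)>s$. Then $\pi(x)=\lm1$ for some irreducible representation $\pi$ and some $\lm$ with $|\lm|>s$. Since $\pi(h(w_n))\to|\lm|1$ in norm and $s+2r_n\to s$, we have $\pi(g_n)=1$ for all large $n$. Thus the sequence $(\pi(w_n))$ is eventually constant, so $\pi(w_n)=\lm1$ for all large $n$. This gives $|\lm|\leq\nu(w_n)\leq s+r_n$ for all large $n$, which is impossible. Hence $\nu(x)=s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $a$ lifts $b$, then Lemma \ref{lem:dist} gives
$$\delta(a)\geq\dist(a,Z(A)+I+I_a)=R_I(b).$$

Choose a lift $y$ of $b$ with $\|y\|=\|b\|$, self-adjoint or positive if $b$ is, and put $J:=I+I_y$. By Lemma \ref{lem:dist} there is $z\in Z(A)$ with $\|y-z+J\|=R_I(b)$. Let $K$ be the disc $\{\lm:|\lm|\leq\|b\|\}$, replaced by $[-\|b\|,\|b\|]$ in the self-adjoint case and by $[0,\|b\|]$ in the positive case. The nearest-point map $\Pi:\C\to K$ is $1$-Lipschitz and fixes $0$ and the spectrum of $y+J$. Computing in the abelian algebra $Z(A/J)$, we get $\|y-\Pi(z)+J\|\leq\|y-z+J\|$. We may thus replace $z$ by $\Pi(z)$ and assume that its spectrum lies in $K$.

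Apply Proposition \ref{prop:compress} to $w:=y-z$, noting that $I_w=I_y$. With $x$ and $c_n$ as there, $a:=z+x$ is a lift of $b$. Since $I_a=I_x$,
$$\delta(a)\leq\|x+I_x\|=\|y-z+J\|=R_I(b).$$
Finally, as $z$ is central, $a$ is the limit of the elements
$$z+c_n^*(y-z)c_n=V_n^*\begin{pmatrix}y&0\\0&z\end{pmatrix}V_n,\qquad V_n:=\begin{pmatrix}c_n\\(1-c_n^*c_n)^{1/2}\end{pmatrix}.$$
Here $V_n^*V_n=1$. So $\|b\|\leq\|a\|\leq\max\{\|y\|,\|z\|\}=\|b\|$, and $a$ is self-adjoint or positive when $y$ and $z$ are.
\end{proof}

The case $R_I(b)=0$ of Theorem \ref{thm:main} reads as follows.

\begin{corollary}\label{cor:lift}
For an ideal $I$ of a $C^*$-algebra $A$ and $b\in A/I$, the following are equivalent:
\begin{itemize}
\item[(i)] $b\in q_I(\cq(A))$.
\item[(ii)] $b$ has a lift $a\in\cq(A)$ with $\|a\|=\|b\|$, which is self-adjoint or positive if $b$ is.
\item[(iii)] $\Sigma_0(b)\subseteq\{0\}$, and $\Sigma_\chi(b)$ has at most one point for each $\chi\neq0$.
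\end{itemize}
\end{corollary}

\begin{remark}
For $I=\{0\}$, Corollary \ref{cor:lift} is Theorem \ref{thm:AG} (b), and Theorem \ref{thm:main} refines it to the formula $\delta(a)=R_{\{0\}}(a)$. A central element $b$ of $A/I$ has a lift in $\cq(A)$ exactly when it has a central lift. In a unital algebra each primitive ideal lies in a maximal ideal having the same intersection with the centre, so we also recover Theorem \ref{thm:AG} (a).
\end{remark}

\begin{example}
Although the vanishing of $R_I(b)$ is detected by pairs of ideals, its value is not. Let $A$ consist of the functions in $C([0,1],\MM_3(\C))$ which are diagonal at $1$, and let $I$ be the kernel of evaluation at $1$. The three ideals in $\M^I(A)$ induce the same character of $Z(A)$. If $\zeta=e^{2\pi i/3}$ and $b=\diag(1,\zeta,\zeta^2)$, then the least value of $\delta$ on the lifts of $b$ is $1$, whereas any two values of $b$ lie in a disc of radius $\sqrt3/2$.
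\end{example}

\begin{corollary}\label{cor:onto}
An ideal $I$ of $A$ satisfies \eqref{eq:cq} if and only if $q_I(\cq(A))=\cq(A/I)$.
\end{corollary}

\begin{proof}
For $y\in A$ we have $q_I(I_y)=I_{q_I(y)}$, so $q_I(\cq(A))\subseteq\cq(A/I)$ always holds. Assume \eqref{eq:cq} and let $y$ be a lift of $b\in\cq(A/I)$. Then $y\in Z(A)+I+I_y$. Hence $R_I(b)=0$ by Lemma \ref{lem:dist}, and Theorem \ref{thm:main} provides a lift in $\cq(A)$. Conversely, $Z(A/I)\subseteq\cq(A/I)$, and a central element with a lift in $\cq(A)$ has a central lift.
\end{proof}

We can also prescribe the values of a CQ-element at finitely many points.

\begin{corollary}\label{cor:interp}
Let $M_1,\dots,M_n\in\M(A)$ be distinct and let $b_i\in A/M_i$. There is $a\in\cq(A)$ with $a(M_i)=b_i$ for all $i$ if and only if
\begin{itemize}
\item[(a)] $b_i=0$ whenever $b_i$ is a scalar and $\chi_{M_i}=0$, and
\item[(b)] $b_i=b_j$ whenever both are scalars and $\chi_{M_i}=\chi_{M_j}$.
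\end{itemize}
In that case one can take $\|a\|=\max_i\|b_i\|$, and $a\geq0$ if all $b_i\geq0$.
\end{corollary}

\begin{proof}
For $I:=\bigcap_iM_i$ we have $A/I\cong\bigoplus_iA/M_i$ and $\M^I(A)=\{M_1,\dots,M_n\}$. Now apply Corollary \ref{cor:lift}.
\end{proof}

If $A$ has no one-dimensional representations and $T_A$ is countable, then $\cq(A)$ is dense in $A$ \cite[Proposition~4.24]{AG}. The next example shows that countability is needed there. In particular, our lifts cannot be obtained by a general-position argument.

\begin{example}\label{ex:Brouwer}
Let $X$ be the closed unit ball of the trace-zero matrices in $\MM_2(\C)$, and put
$$A:=\{f\in C(X\times[0,1],\MM_3(\C)):\ f(x,1)\in\MM_2(\C)\oplus0\text{ for all }x\in X\}.$$
Its irreducible representations have dimension $2$ or $3$. Central elements are scalar-valued and so vanish on $X\times\{1\}$. Hence the kernel $M_x$ of evaluation at $(x,1)$ lies in $T_A^1$. Let $a(x,t):=(2\cdot1+x)\oplus0$, and let $a'\in A$ satisfy $\|a'-a\|\leq1/2$. Write
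$$a'(M_x)=(2+\mu(x))1+x+u(x),$$
where $\mu(x)\in\C$ and $u(x)$ has trace zero. Then $|\mu(x)|\leq1/2$, and $u$ maps $X$ continuously into $X$. By Brouwer's fixed point theorem, $x=-u(x)$ for some $x\in X$. For this $x$, $a'(M_x)$ is a non-zero scalar, so $a'\notin\cq(A)$.
\end{example}

\section{Operations on CQ-elements}\label{S4}

Let $p$ be a complex polynomial in non-commuting variables $t_1,\dots,t_k$, without constant term. Its \emph{abelianisation} $\hat p$ is the polynomial function that it defines on $\C^k$. We say that $\cq(A)$ is \emph{closed under $p$} if $p(a_1,\dots,a_k)\in\cq(A)$ for all $a_1,\dots,a_k\in\cq(A)$. The polynomials treated in Theorem \ref{thm:AG} (c) are $t_1+t_2$ and $t_1t_2$.

\begin{theorem}\label{thm:poly}
Suppose that $\hat p$ is not of the form $ct_i^n$ with $c\in\C$ and $n\geq1$. For any $C^*$-algebra $A$, the following are equivalent:
\begin{itemize}
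\item[(i)] $A/J_{wc}(A)$ is abelian.
\item[(ii)] $\cq(A)$ is closed under $p$.
\item[(iii)] The set of positive CQ-elements of $A$ is norm-closed.
\end{itemize}
\end{theorem}

We shall use the fact that a non-abelian $C^*$-algebra contains a non-zero element of square zero \cite[Exercise~4.6.30]{KR}, together with the following form of Corollary \ref{cor:interp}.

\begin{lemma}\label{lem:K}
For each $M\in T_A$ there is an ideal $K$ of $A$ such that:
\begin{itemize}
\item[(a)] Every non-scalar $b\in A/M$ equals $a(M)$ for some $a\in K\cap\cq(A)$, with $a\geq0$ if $b\geq0$.
\item[(b)] If $x\in K$ and $x(M)$ is a non-zero scalar, then $x\notin\cq(A)$.
\end{itemize}
\end{lemma}

\begin{proof}
If $M\in T_A^1$, take $K:=A$ and apply Corollary \ref{cor:interp} to $M$ alone. If $M\in T_A^2$, choose $N\neq M$ with $\chi_N=\chi_M$, take $K:=N$, and apply Corollary \ref{cor:interp} to $M$ and $N$, with the value $0$ at $N$.
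\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
If (i) holds, then $\cq(A)$ is the $C^*$-algebra $Z(A)+J_{wc}(A)$ by Theorem \ref{thm:AG} (c), which gives (ii) and (iii). Suppose that (i) fails. Choose $M\in T_A$ and $v\in A/M$ with $v\neq0$ and $v^2=0$, and let $K$ be as in Lemma \ref{lem:K}.

To see that (ii) fails, we first find $\lm\in\C^k$ and $\gamma\in(\C\setminus\{0\})^k$ such that
\begin{equation}\label{eq:crit}
\hat p(\lm)\neq0\qquad\text{and}\qquad\sum_{i=1}^k\gamma_i\,\partial_i\hat p(\lm)=0.
\end{equation}

\emph{Case 1.} Two of the partial derivatives of $\hat p$ are not identically zero. Choose $\lm$ at which these two derivatives and $\hat p$ are all non-zero. The linear equation in \eqref{eq:crit} then defines a hyperplane which is not a coordinate hyperplane. It is therefore not contained in the union of the coordinate hyperplanes, and so contains a suitable $\gamma$.

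\emph{Case 2.} $\hat p=f(t_i)$ for a polynomial $f$ in one variable. Since $f(0)=0$ and $f$ is not a multiple of a power of $t_i$, it has $d\geq2$ distinct roots. Counted with multiplicity, $f'$ has $\deg f-1$ zeros, of which only $\deg f-d$ are roots of $f$. Take $\lm_i$ to be one of the others, choose the remaining coordinates of $\lm$ arbitrarily, and put $\gamma:=(1,\dots,1)$.

The elements $\lm_i1+\gamma_iv$ are not scalars, so there are $a_i\in K\cap\cq(A)$ with $a_i(M)=\lm_i1+\gamma_iv$. Put $x:=p(a_1,\dots,a_k)\in K$. The $a_i(M)$ commute and $v^2=0$, so Taylor's formula and \eqref{eq:crit} give $x(M)=\hat p(\lm)1\neq0$. Thus $x\notin\cq(A)$.

To see that (iii) fails, choose a positive $a\in K\cap\cq(A)$ with $a(M)=1+v^*v$. Let $f(t):=\min\{t,1\}$ and $f_n(t):=f(t)+t/n$. Each $f_n$ is a homeomorphism of $[0,\infty)$ fixing $0$, so $f_n(a)\in\cq(A)$ by Theorem \ref{thm:AG} (b). But $f_n(a)\to f(a)\in K$ and $f(a)(M)=1$, so $f(a)\notin\cq(A)$.
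\end{proof}

None of the excluded abelianisations can be admitted in Theorem \ref{thm:poly}. Indeed, $\cq(A)$ is always closed under $ct_i$, and \cite[Example~4.21]{AG} is an algebra for which (i) fails although $\cq(A)$ is closed under every $ct_i^n$. We now identify all algebras with the latter property. A unital $C^*$-algebra is called \emph{projectionless} if its only projections are $0$ and $1$.

\begin{theorem}\label{thm:powers}
For any $C^*$-algebra $A$, the following are equivalent:
\begin{itemize}
\item[(i)] $\cq(A)$ is closed under $x\mapsto x^n$ for every $n\in\N$.
\item[(ii)] $\cq(A)$ is closed under $x\mapsto x^n$ for some $n\geq2$.
\item[(iii)] $A/M$ is projectionless for all $M\in T_A^1$, and $A/M=\C$ for all $M\in T_A^2$.
\end{itemize}
If $T_A^1=\emptyset$, in particular if $A$ is unital, they hold if and only if $A/J_{wc}(A)$ is abelian.
\end{theorem}

\begin{proof}
Clearly (i) implies (ii).

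(ii) $\Longrightarrow$ (iii). Let $M\in T_A^1$ and suppose that $e\in A/M$ is a projection other than $0$ and $1$. Corollary \ref{cor:interp} gives $a\in\cq(A)$ with $a(M)=e+\exp(2\pi i/n)(1-e)$. Then $a^n(M)=1$, so $a^n\notin\cq(A)$, contrary to (ii).

Next let $M\in T_A^2$ and choose $N\neq M$ with $\chi_N=\chi_M\neq0$. If $A/M\neq\C$, it contains some $v\neq0$ with $v^2=0$. Corollary \ref{cor:interp} gives $a\in\cq(A)$ with $a(M)=v$ and $a(N)=1$. Then $a^n(M)=0$ and $a^n(N)=1$, so again $a^n\notin\cq(A)$.

(iii) $\Longrightarrow$ (i). Let $a\in\cq(A)$ and $n\in\N$. We check that $a^n$ meets neither obstruction in Theorem \ref{thm:AG} (b); for the first we argue as in \cite[Example~4.21]{AG}. Suppose that $M\in T_A^1$ and $a(M)^n=\lm1$ with $\lm\neq0$. Since $t^n-\lm$ has simple roots, $a(M)$ is a linear combination of idempotents of $A/M$. Idempotents are similar to projections \cite[Proposition~4.6.2]{Bla}, so each of them is $0$ or $1$. Thus $a(M)$ is a non-zero scalar, contradicting $a\in\cq(A)$. If $M\neq N$ and $\chi_M=\chi_N\neq0$, then $a(M)$ and $a(N)$ are scalars by (iii). They are equal because $a\in\cq(A)$, and hence $a^n(M)=a^n(N)$.

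The last assertion follows from (iii) and the description of $J_{wc}(A)$ in Section \ref{S2}.
\end{proof}

For addition there is a stronger statement, which concerns each element separately.

\begin{proposition}
An element $x$ of a $C^*$-algebra $A$ satisfies $x+\cq(A)\subseteq\cq(A)$ if and only if $x\in Z(A)+J_{wc}(A)$.
\end{proposition}

\begin{proof}
If $x\in z+J_{wc}(A)$ with $z\in Z(A)$, then $x(M)=\chi_M(z)$ for all $M\in T_A$. By Theorem \ref{thm:AG} (b), adding $x$ preserves $\cq(A)$.

Conversely, assume that $x+\cq(A)\subseteq\cq(A)$, and suppose that $x(M)$ is not a scalar for some $M\in T_A$. Corollary \ref{cor:interp} gives $y\in\cq(A)$ with $y(M)=1-x(M)$. If $M\in T_A^2$, we can also require $y(N)=-x(N)$ for a chosen $N\neq M$ with $\chi_N=\chi_M$. In either case $x+y\notin\cq(A)$, a contradiction. So $x(M)$ is a scalar for all $M\in T_A$, and $x$ is central modulo $J_{wc}(A)$. Since $x=x+0\in\cq(A)$, it follows that $x\in Z(A)+J_{wc}(A)$.
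\end{proof}

\section{Dixmier and Magajna elements}\label{S5}

From now on $A$ is unital. Let $\mathrm{Av}(A)$ be the convex hull of the maps $x\mapsto u^*xu$ with $u\in A$ unitary. Let $\mathrm{EUCP}(A)$ be the set of maps $x\mapsto\sum_{i=1}^na_i^*xa_i$ with $a_i\in A$ and $\sum_ia_i^*a_i=1$. We treat the two together, writing $\F$ for either $\mathrm{Av}$ or $\mathrm{EUCP}$. In both cases $\F(A)$ is a convex semigroup of linear contractions which contains the identity map and fixes $Z(A)$ pointwise. Put
\begin{gather*}
F_A(a):=\overline{\{\phi(a):\ \phi\in\F(A)\}},\qquad\rho_A(a):=\dist(0,F_A(a)),\\
E(A):=\{a\in A:\ F_A(a)\cap Z(A)\neq\emptyset\}.
\end{gather*}
In the terminology of \cite{AGR}, $E(A)$ is the set $\dx(A)$ of \emph{Dixmier elements} if $\F=\mathrm{Av}$, and the set $\mg(A)$ of \emph{Magajna elements} if $\F=\mathrm{EUCP}$. The function $\rho_A$ is $1$-Lipschitz, and a central element $z$ lies in $F_A(a)$ exactly when $\rho_A(a-z)=0$.

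The telescoping argument from the proof of the mean ergodic theorem shows that
\begin{equation}\label{eq:cesaro}
\rho_A(a-\phi(a))=0\qquad(a\in A,\ \phi\in\F(A)).
\end{equation}
Indeed, $\phi_n:=\frac1n\sum_{j=0}^{n-1}\phi^j$ belongs to $\F(A)$, and $\phi_n(a-\phi(a))=(a-\phi^n(a))/n\to0$. This already answers the question from \cite{AGR} mentioned in the introduction.

\begin{theorem}\label{thm:dense}
For every element $a$ of a unital $C^*$-algebra $A$, and for both choices of $\F$,
$$\dist(a,E(A))=\dist(F_A(a),Z(A)).$$
In particular, the norm closure of $E(A)$ is $\{a\in A:\ \dist(F_A(a),Z(A))=0\}$.
\end{theorem}

\begin{proof}
The right-hand side is a $1$-Lipschitz function of $a$ which vanishes on $E(A)$, so it is at most $\dist(a,E(A))$. Conversely, let $\phi\in\F(A)$ and $z\in Z(A)$. By \eqref{eq:cesaro}, the element $a':=a-\phi(a)+z$ satisfies $z\in F_A(a')$. Thus $a'\in E(A)$, and $\|a-a'\|=\|\phi(a)-z\|$.
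\end{proof}

We turn to the counterpart of Theorem \ref{thm:main}.

\begin{theorem}\label{thm:dixlift}
Let $I$ be a proper ideal of a unital $C^*$-algebra $A$, let $b\in A/I$ and let $z\in Z(A)$. Then $b$ has a lift $a\in A$ with
$$\dist(z,F_A(a))=\dist(q_I(z),F_{A/I}(b)).$$
Consequently, $b\in q_I(E(A))$ if and only if $F_{A/I}(b)$ meets $q_I(Z(A))$.
\end{theorem}

For the proof we need to average in $A$ and $A/I$ at the same time. We do so by passing to the bidual, following the method of \cite[Lemma~4.1]{ART} and \cite[Lemma~3.6]{AGR}.

\begin{lemma}\label{lem:simult}
Let $y\in A$ and $0<\beta\leq\alpha$. If $\rho_A(y)<\alpha$ and $\rho_{A/I}(q_I(y))<\beta$, then there is $\phi\in\F(A)$ with $\|\phi(y)\|<\alpha$ and $\|q_I(\phi(y))\|<\beta$.
\end{lemma}

\begin{proof}
Let $S:=\{\phi(y):\phi\in\F(A)\}$. We first check that $\Phi(y)$ lies in the weak$^*$ closure of $S$ for every $\Phi\in\F(A^{**})$. For $\mathrm{Av}$, this holds because the unitaries of $A$ are strong$^*$ dense in those of $A^{**}$. For $\mathrm{EUCP}$, Kaplansky's density theorem approximates the column of coefficients of $\Phi$, in the strong$^*$ topology, by columns $(a_i)$ over $A$ with $\sum_ia_i^*a_i\leq1$. One then adjoins the coefficient $(1-\sum_ia_i^*a_i)^{1/2}$, which tends strongly to $0$.

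Define $T:A\to A\oplus A/I$ by $T(x):=(x/\alpha,q_I(x)/\beta)$. If the lemma fails, the convex set $T(S)$ misses the open unit ball. By the Hahn--Banach theorem there is a functional $\ell$ of norm one with $\operatorname{Re}\ell\geq1$ on $T(S)$. The first paragraph then gives
\begin{equation}\label{eq:sep}
\|T^{**}(\Phi(y))\|\geq1\qquad(\Phi\in\F(A^{**})).
\end{equation}

Choose $\phi_1\in\F(A)$ and $\phi_2\in\F(A/I)$ with $\|\phi_1(y)\|<\alpha$ and $\|\phi_2(q_I(y))\|<\beta$. On $A^{**}=I^{**}\oplus(A/I)^{**}$, let $\Phi$ act as $\phi_1^{**}$ on the first summand and as $\phi_2^{**}$ on the second. Then $\Phi\in\F(A^{**})$: for $\mathrm{Av}$ take direct sums of all pairs of unitaries with the product weights, and for $\mathrm{EUCP}$ take direct sums of the coefficients. We have $\|\Phi(y)\|<\alpha$ and $\|q_I^{**}(\Phi(y))\|<\beta$, contradicting \eqref{eq:sep}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dixlift}]
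Replacing $b$ by $b-q_I(z)$, we may assume that $z=0$. Put $s:=\rho_{A/I}(b)$. Each map in $\F(A)$ induces one in $\F(A/I)$, so $q_I(F_A(y))\subseteq F_{A/I}(b)$ and $\rho_A(y)\geq s$ for every lift $y$ of $b$.

Suppose that $y$ is a lift with $\rho_A(y)<s+r$, where $r>0$. By Lemma \ref{lem:simult} there is $\phi\in\F(A)$ such that $v:=\phi(y)$ satisfies $\|v\|<s+r$ and $\|q_I(v)\|<s+r/2$. Choose $\eta$ with $\max\{s,\|q_I(v)\|\}<\eta<s+r/2$, and put
$$v':=v\,m(|v|),\qquad\text{where}\quad m(t):=\frac{\eta}{\max\{\eta,t\}}.$$
Then $\|v'\|\leq\eta$, $v'-v\in I$ and $\|v'-v\|\leq r$. Hence $y':=(y-\phi(y))+v'$ is a lift of $b$ with $\|y'-y\|\leq r$, and \eqref{eq:cesaro} gives
$$\rho_A(y')\leq\|v'\|<s+r/2.$$
Repeating this step with $r/2,r/4,\dots$ yields a Cauchy sequence of lifts. Its limit $a$ is a lift of $b$ with $\rho_A(a)=s$, by continuity of $\rho_A$.

For the last assertion, if $q_I(z)\in F_{A/I}(b)$ for some $z\in Z(A)$, then the lift just constructed satisfies $z\in F_A(a)$. The converse follows from $q_I(F_A(a))\subseteq F_{A/I}(q_I(a))$.
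\end{proof}

Thus, for a fixed ideal, the central elements present the only obstruction to lifting any of the three classes.

\begin{corollary}
For a proper ideal $I$ of a unital $C^*$-algebra $A$, the following are equivalent:
\begin{itemize}
\item[(i)] $q_I(Z(A))=Z(A/I)$.
\item[(ii)] $q_I(\cq(A))=\cq(A/I)$.
\item[(iii)] $q_I(\mg(A))=\mg(A/I)$.
\item[(iv)] $q_I(\dx(A))=\dx(A/I)$.
\end{itemize}
\end{corollary}

\begin{proof}
Corollary \ref{cor:onto} gives the equivalence of (i) and (ii), and Theorem \ref{thm:dixlift} shows that (i) implies (iii) and (iv). If $b\in Z(A/I)$, then $F_{A/I}(b)=\{b\}$ and $b\in E(A/I)$. So either (iii) or (iv) forces $b\in q_I(Z(A))$, again by Theorem \ref{thm:dixlift}.
\end{proof}

\end{document}
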